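# Dense prime orbits in distal systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Shao, Xu and Ye conjectured that in a totally minimal point-distal system every orbit is dense along the primes. We prove this unconditionally, outside one countable set of eigenvalues, for all equicontinuous extensions of uniquely ergodic distal systems of polynomial complexity. In particular, for all but countably many $\alpha$ it holds for every minimal continuous skew product on $\mathbb T^2$ over the rotation by $\alpha$, and for Furstenberg transformations in every dimension. We also determine what the general case requires: outside a null set of eigenvalues, it is equivalent to the existence of an infinite Hilbert cube whose finite subcubes are prime-producing. Finally, we answer their question on polynomial orbits in the negative.

## 1. Introduction

### 1.1. Background and main results

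Throughout, a *system* $(X,T)$ is a homeomorphism $T$ of a compact metric space $(X,\rho)$. For $A\subset\mathbb Z$, the system is *$A$-minimal* if $\{T^nx:n\in A\}$ is dense for every $x\in X$. We are mainly concerned with the set $\mathbb P$ of primes.

Totally minimal rotations are $\mathbb P$-minimal by Vinogradov's theorem [23], and so are connected minimal nilsystems by the work of Green and Tao [9]. Kanigowski, Lemańczyk and Radziwiłł [12] studied the skew products
$$T_{\alpha,\varphi}(x,y)=(x+\alpha,\ y+\varphi(x))$$
on $\mathbb T^2$. They proved that all prime orbits equidistribute when $\varphi$ is analytic of mean zero and $T_{\alpha,\varphi}$ is uniquely ergodic, and they announced density in the minimal analytic case. They also showed that, over every irrational $\alpha$, equidistribution can fail for continuous $\varphi$. Pavlov [18] constructed totally minimal systems that are not $\mathbb P$-minimal.

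Recently Huang, Shao, Xu and Ye [11] proved that every totally minimal system has *some* dense prime orbit. They conjectured that totally minimal point-distal systems are $\mathbb P$-minimal [11, Conjecture 1], and deduced this from the Dickson–Hardy–Littlewood conjecture.

Our first result needs no unproved hypothesis. We say that $(Y,T)$ has *polynomial complexity* if there is $\kappa$ such that, for every $L\ge2$, at most $L^\kappa$ sets of diameter at most $1/L$ in the metric $\max_{0\le j<L}\rho(T^jx,T^jx')$ suffice to cover $Y$. Nilsystems and iterated Hölder skew products on tori have this property. We write $\operatorname{Eig}(X)\subset\mathbb T=\mathbb R/\mathbb Z$ for the group of continuous eigenvalues, and $\operatorname{Eig}_m(Y)$ for the group of measurable eigenvalues of a uniquely ergodic system.

**Theorem A.** *There is a countable set $\Sigma\subset\mathbb T$, the image of a $\mathbb Q$-subspace of $\mathbb R$ containing $\mathbb Q$, with the following property. Let $X\to Y$ be an equicontinuous extension of minimal systems, where $Y$ is distal, uniquely ergodic and of polynomial complexity. If*
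$$\operatorname{Eig}(X)\cap\Sigma=\operatorname{Eig}_m(Y)\cap\Sigma=\{0\},$$
*then $X$ is $\mathbb P$-minimal.*

One set $\Sigma$ serves for all systems. The extension needs no regularity beyond continuity, and $X$ need not be uniquely ergodic.

**Corollary 1.1.** *For every $\alpha\notin\Sigma$, the following systems are $\mathbb P$-minimal.*

1. *Every minimal $T_{\alpha,\varphi}$ with $\varphi:\mathbb T\to\mathbb T$ continuous.*
2. *Every transformation of $\mathbb T^d$, $d\ge2$, of the form*
$$(x_1,\dots,x_d)\mapsto\big(x_1+\alpha,\ x_2+\varphi_1(x_1),\ \dots,\ x_d+\varphi_{d-1}(x_1,\dots,x_{d-1})\big),$$
*where each $\varphi_j:\mathbb T^j\to\mathbb T$ is continuous and has nonzero degree in $x_j$, and $\varphi_1,\dots,\varphi_{d-2}$ are Lipschitz.*

The next theorem identifies the arithmetic needed for all point-distal systems. For positive integers $d_1,d_2,\dots$, define the Hilbert cubes
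$$Q_{r,s}=\Big\{\sum_{r<i\le s}\epsilon_id_i:\ \epsilon_i\in\{0,1\}\Big\}.$$
As in [3], a set $A$ *contains a broken IP set* if, for some such sequence, it contains a translate of every $Q_{0,s}$.

**Theorem B.** *For an infinite set $A\subset\mathbb Z$, the following are equivalent.*

1. *$A$ contains a broken IP set.*
2. *There is a Lebesgue null subgroup $\Gamma\subset\mathbb T$ such that every minimal point-distal system with $\operatorname{Eig}(X)\cap\Gamma=\{0\}$ is $A$-minimal.*
3. *For some irrational $\alpha$, every minimal distal system with $\operatorname{Eig}(X)=\mathbb Z\alpha$ is $A$-minimal.*

Thus, outside a null set of eigenvalues, the Dickson–Hardy–Littlewood conjecture in [11] can be replaced by its case for a single increasing sequence of cubes. That case is also necessary. The systems in (3) are totally minimal, so the conjecture of [11] implies, for instance, that there are fixed $0<a<b$ such that $p,\ p+a,\ p+b,\ p+a+b$ are all prime infinitely often. To our knowledge this is open.

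On $\mathbb T^2$ the required property is exactly the one that the Maynard–Tao theorem [15] establishes for the primes. For finite $I\subset\mathbb Z$, put $A_I=\{n:n+I\subset A\}$.

**Theorem C.** *For an infinite set $A\subset\mathbb Z$, the following are equivalent.*

1. *There are arbitrarily large finite sets $I$ such that $A_I$ is infinite.*
2. *For almost every $\alpha$, every continuous $T_{\alpha,\varphi}$ that is not conjugate to a rotation of $\mathbb T^2$ is $A$-minimal.*
3. *For some irrational $\alpha$, every continuous $T_{\alpha,\varphi}$ with $\deg\varphi=1$ is $A$-minimal.*

If $P\in\mathbb Z[n]$ has degree at least two, then $P(\mathbb Z)$ is the union of two sets whose gaps tend to infinity. So (1) fails for $P(\mathbb Z)$, and [11, Question 1.1] has a negative answer.

**Corollary 1.2.** *For every such $P$ and every irrational $\alpha$, some totally minimal distal system $T_{\alpha,\varphi}$ has a point whose orbit along $P(\mathbb Z)$ is not dense.*

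Failure of equidistribution along polynomials for skew products was known from [12, 13].

We do not prove the full conjecture of [11]. Moreover, the construction of $\Sigma$ is ineffective. It gives no explicit $\alpha\notin\Sigma$, and we do not know whether one can take $\Sigma=\mathbb Q/\mathbb Z$.

### 1.2. Ideas of the proofs

In [11], a finite set $I$ is constructed so that the sets $T^{-h}U$, $h\in I$, cover a fibre of an equicontinuous extension. The prime tuples conjecture is needed because $I$ depends on the system. Our main observation (Proposition 3.3) is that *any* finite set which is sufficiently dense in the maximal equicontinuous factor will do, provided that we may choose the fibre.

Theorem A then requires a tuple $I$ which is dense in this sense, and for which the base $Y$ is $\mathbb P_I$-minimal. We show that neither requirement can fail for many systems with independent eigenvalues. For the first we use the Maynard–Tao theorem, and for the second a Bessel inequality with sieve weights. This is the origin of $\Sigma$.

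The converse implications in Theorems B and C steer one orbit by adding slowly varying coboundaries, an idea used for the counterexamples in [12].

## 2. Preliminaries

We write $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\mathbb Z$. The symbol $\mathbb E$ denotes an average. Intervals of times are intervals of integers, and all transformations are called $T$.

### 2.1. Eigenvalues and extensions

An element $\theta\in\mathbb T$ is an eigenvalue if $f\circ T=e(\theta)f$ for some $f\ne0$. The maximal equicontinuous factor $\sigma:X\to Z$ of a minimal system is the rotation by an element $a$ of a compact abelian group $Z$. The characters $\chi$ of $Z$ correspond to the elements $\theta\in\operatorname{Eig}(X)$ through $\chi(a)=e(\theta)$. The system is totally minimal if and only if it has no nonzero rational eigenvalue. We refer to [1] for these and other standard facts.

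A factor map between minimal systems is *equicontinuous* if for every $\varepsilon>0$ there is $\delta>0$ such that $\delta$-close points of the same fibre stay $\varepsilon$-close under all $T^n$. It is *almost one-to-one* if some fibre is a single point. In that case every nonempty open set contains the preimage of a nonempty open set.

A continuous $\varphi:Y\to\mathbb T$ is *cohomologous to a constant* if $e(\varphi)=\lambda\,(u\circ T)/u$ for some constant $\lambda$ and some continuous $u:Y\to S^1$. The next two lemmas are classical; see [6].

**Lemma 2.1.** *Let $Y$ be minimal, and suppose that no $\ell\varphi$, $\ell\in\mathbb Z\setminus\{0\}$, is cohomologous to a constant. Then $(x,t)\mapsto(Tx,t+\varphi(x))$ is minimal on $Y\times\mathbb T$ and has the same eigenvalues as $Y$.*

*Proof.* A proper minimal subset would have a finite stabilizer in $\mathbb T$, of order $\ell$ say. Its image under $(x,t)\mapsto(x,e(\ell t))$ would be the graph of a continuous $u$ with $u\circ T=e(\ell\varphi)u$, which is excluded.

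The Fourier coefficients in $t$ of an eigenfunction satisfy $(f_\ell\circ T)\,e(\ell\varphi)=e(\theta)f_\ell$. So $|f_\ell|$ is constant, and it must vanish for $\ell\ne0$. ∎

**Lemma 2.2.** *Let $\alpha$ be irrational. Either $\deg\varphi=0$ and $T_{\alpha,\varphi}$ is conjugate to a rotation of $\mathbb T^2$, or $T_{\alpha,\varphi}$ is minimal with eigenvalue group $\mathbb Z\alpha$.*

*Proof.* Suppose that $e(\ell\varphi(x))=\lambda u(x+\alpha)/u(x)$ with $\ell\neq0$. Write $u(x)=e(jx+v(x))$ with $v\in C(\mathbb T,\mathbb R)$. Then $\varphi(x)-(v(x+\alpha)-v(x))/\ell$ is continuous and takes finitely many values, so it is constant. This gives the first case. Otherwise Lemma 2.1 applies. ∎

We also use Berg's theorem [2] (see [17, Theorem 1.1 and Section 2]): two ergodic distal systems with no common nonzero measurable eigenvalue are disjoint.

### 2.2. Structure of point-distal systems

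A minimal system is *point-distal* if some point is proximal to no other point. It is *strictly AI* if it is the top of a tower $(X_\xi)$, indexed by a countable ordinal, in which $X_0$ is a point, each $X_{\xi+1}\to X_\xi$ is equicontinuous or almost one-to-one, and limit stages are inverse limits.

Minimal distal systems are strictly AI [7]. Every minimal point-distal system has a strictly AI almost one-to-one extension [22, 5], and this extension has the same eigenvalues.

### 2.3. Slowly varying functions

A $c$-Lipschitz function from a subset of $\mathbb Z$ to $[-M,M]$ extends to such a function on $\mathbb Z$. We combine this fact with the following lemma.

**Lemma 2.3.** *Let $y\in Y$ and $B\subset\mathbb Z$. Let $\tau:\mathbb Z\to[-M,M]$ be $c$-Lipschitz, and let $D\ge2M/c$. Suppose that some $f\in C(Y,\mathbb R)$ satisfies $f(T^ny)=\tau(n)$ on $B+[-D,D]$. Then there is a continuous $\eta:Y\to[-M,M]$ with $|\eta\circ T-\eta|\le c$ and $\eta(T^ny)=\tau(n)$ on $B$.*

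*Proof.* Truncate $f$ so that $|f|\le M$, and put $\eta=\inf_{j\in\mathbb Z}(f\circ T^j+c|j|)$. Only the terms with $|j|\le D$ matter, so $\eta$ is continuous. The other properties follow from the formula. ∎

### 2.4. Prime tuples

A finite set $H$ is *admissible* if it misses a residue class modulo every prime. We need the Maynard–Tao theorem in the following form, proved by Pintz [19, Section 2].

**Theorem 2.4.** *For every $m$ there is $k=k(m)$ with the following property. For every admissible $H\subset\mathbb N$ with $|H|=k$, there are $c,\beta>0$ such that, for all large $N$, at least $cN/(\log N)^k$ positive integers $n\le N$ satisfy both conditions below:*

- *at least $m$ of the numbers $n+h$, $h\in H$, are prime;*
- *none of them has a prime factor $\le N^\beta$.*

## 3. Covering a fibre

Let $2^X$ be the space of nonempty closed subsets of $X$, with the Hausdorff metric and the induced action of $T$.

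The next lemma is related to the quasi-disjointness theorems of Berg [2] and of Xu and Ye [24]. The map into $L^1$ in its proof is a device of McMahon [16].

**Lemma 3.1.** *Let $X$ be strictly AI, and let $\lambda$ be an invariant probability measure on $2^X$. If $\sigma(C)=Z$ for $\lambda$-almost every $C$, then $C=X$ for $\lambda$-almost every $C$.*

*Proof.* Let $Y_\xi$ be the image of $X$ in $X_\xi\times Z$, with factor map $q_\xi$. The tower $(Y_\xi)$ runs from $Z$ to $X$, and its steps have the same types as those of $(X_\xi)$. We show by induction that $q_\xi(C)=Y_\xi$ almost surely.

This is assumed for $\xi=0$. It passes through countable inverse limits and almost one-to-one steps, because $q_\xi(C)$ is closed.

Suppose that $Y_{\xi+1}\to Y_\xi$ is equicontinuous, and fix $\varepsilon>0$. For $y,y'\in Y_{\xi+1}$, write $y\sim y'$ if they lie in the same fibre and $\rho(T^ny,T^ny')\le\varepsilon$ for all $n$. Put
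$$J_y=\{C\in2^X:\ y\sim y'\text{ for some }y'\in q_{\xi+1}(C)\}.$$
The set $\{(y,C):C\in J_y\}$ is closed and invariant. Hence $y\mapsto\lambda(J_y)$ is upper semicontinuous and invariant, so it is constant by minimality.

If $y_i\to y$, then every neighbourhood of $J_y$ eventually contains $J_{y_i}$, so $\lambda(J_{y_i}\setminus J_y)\to0$. As the two sets have equal measure, $\lambda(J_{y_i}\triangle J_y)\to0$. Thus $y\mapsto1_{J_y}$ is a continuous equivariant map into $L^1(\lambda)$, on which $T$ acts isometrically. It therefore factors through $Z$. In particular, as $y$ ranges over one fibre $F$ of $Y_{\xi+1}\to Y_\xi$, the sets $J_y$ agree up to null sets.

By equicontinuity there are $y_1,\dots,y_r\in F$ such that every point of $F$ is related by $\sim$ to some $y_i$. By induction, $q_{\xi+1}(C)$ meets $F$ almost surely. So $\lambda(\bigcup_iJ_{y_i})=1$, and hence $\lambda(J_y)=1$ for every $y$.

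Letting $y$ range over a countable dense set and $\varepsilon$ over the positive rationals, we get $q_{\xi+1}(C)=Y_{\xi+1}$ almost surely. ∎

A first consequence has no exceptional eigenvalues and does not require total ergodicity.

**Corollary 3.2.** *In a totally minimal point-distal system, the points whose prime orbit is not dense form a null set for every invariant measure.*

*Proof.* After lifting the measure, we may assume that $X$ is strictly AI. By Vinogradov's theorem, $\mathbb Pa$ is dense in $Z$. Apply Lemma 3.1 to the image of the measure under the equivariant Borel map $x\mapsto\overline{\{T^px:p\in\mathbb P\}}$. ∎

**Proposition 3.3.** *Let $\pi:X\to Y$ be equicontinuous, with $X$ strictly AI. Let $I_1,I_2,\dots\subset\mathbb Z$ be finite sets such that $I_ta\to Z$ in the Hausdorff metric. Then for every nonempty open $U\subset X$ there are an index $t$ and a nonempty open $O\subset Y$ with*
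$$\pi^{-1}(O)\subset\bigcup_{h\in I_t}T^{-h}U. \tag{3.1}$$
*Consequently, if $Y$ is $A_{I_t}$-minimal for every $t$, then $X$ is $A$-minimal.*

*Proof.* Choose a ball $B(x_*,2\varepsilon)\subset U$ and a fibre $F$ of $\pi$. There are $x_1,\dots,x_r\in F$ such that every $x\in F$ stays within $\varepsilon$ of one of the $x_j$ under all iterates.

Along a subsequence, $\{T^hx_j:h\in I_t\}$ converges to some $C_j\in2^X$ for each $j$, and $\sigma(C_j)=Z$. The orbit closure of $(C_1,\dots,C_r)$ in $(2^X)^r$ carries an invariant probability measure. By Lemma 3.1 each of its marginals is the point mass at $X$. Hence $(X,\dots,X)$ belongs to this orbit closure.

So there is $n$ such that every $T^nC_j$ meets $B(x_*,\varepsilon)$. For a large $t$ in the subsequence, each $j$ then has some $h\in I_t$ with $T^{n+h}x_j\in B(x_*,\varepsilon)$. It follows that the fibre $T^nF$ lies in the open set $\bigcup_{h\in I_t}T^{-h}U$. Since $\pi$ is a closed map, (3.1) holds for a neighbourhood $O$ of $\pi(T^nF)$.

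For the last assertion, given $x\in X$, choose $m\in A_{I_t}$ with $T^m\pi(x)\in O$. Then $T^{m+h}x\in U$ for some $h\in I_t$, and $m+h\in A$. ∎

## 4. General sets of integers

### 4.1. Broken IP sets are sufficient

We follow the induction along the tower used in [11, Section 3.2]. Proposition 3.3 replaces the construction of admissible sets there.

*Proof of Theorem B, (1)⇒(2)⇒(3).* Let $(d_i)$ be as in (1), and put
$$\Gamma=\Big\{\theta\in\mathbb T:\sum_i\|d_i\theta\|^2<\infty\Big\}.$$
This is a Borel subgroup. It is proper by dominated convergence, because $\int\|d_i\theta\|\,d\theta=1/4$ for all $i$. By Steinhaus's theorem it is null.

Let $\operatorname{Eig}(X)\cap\Gamma=\{0\}$. We may assume that $X$ is strictly AI. For independent uniform $\epsilon_i\in\{0,1\}$, consider the distribution of $\sum_{r<i\le s}\epsilon_id_ia$ on $Z$. Its Fourier coefficient at a nonzero eigenvalue $\theta$ has modulus $\prod_{r<i\le s}|\cos\pi d_i\theta|$, which tends to $0$ as $s\to\infty$. Thus $Q_{r,s}a\to Z$ for every $r$. The same holds in the maximal equicontinuous factor of each $X_\xi$.

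We claim that for every nonempty open $U\subset X_\xi$ and every $r$ there is $s$ with
$$X_\xi=\bigcup_{h\in Q_{r,s}}T^{-h}U.$$
This is trivial for $\xi=0$. At limit stages and almost one-to-one steps, $U$ contains the preimage of a nonempty open set from an earlier stage, so the claim is inherited.

At an equicontinuous step, Proposition 3.3 gives (3.1) with some $Q_{r,s}$ and some $O$. By induction, the sets $T^{-h}O$, $h\in Q_{s,s'}$, cover the base for some $s'$. Since $Q_{r,s}+Q_{s,s'}=Q_{r,s'}$, the claim follows.

Take $r=0$ at the top of the tower and translate $Q_{0,s}$ into $A$. This gives $X=\bigcup_{n\in A}T^{-n}U$ and proves (2). For (3), choose $\alpha$ with $\ell\alpha\notin\Gamma$ for all integers $\ell\ne0$. ∎

### 4.2. Broken IP sets are necessary

We interpolate functions on $A$ by distal systems, in the sense of [14], while keeping the eigenvalues fixed.

Fix an irrational $\alpha$. An *$\alpha$-system* is a minimal distal system $Y$ with a base point $y$ and with $\operatorname{Eig}(Y)=\mathbb Z\alpha$. In this subsection, an *extension* of $Y$ is an $\alpha$-system with a factor map onto $Y$ preserving base points. The inverse limit of a sequence of extensions is an extension, since the maximal equicontinuous factor commutes with inverse limits. Let $\mathcal A(Y)$ be the closed, shift-invariant algebra of sequences $n\mapsto f(T^ny)$ with $f\in C(Y,\mathbb R)$.

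**Lemma 4.1.** *Let $S:\mathbb Z\to\mathbb R$ be bounded on an infinite set, and suppose that $S(n+1)-S(n)=\varphi(T^ny)$ with $\varphi\in C(Y,\mathbb R)$. For every $M>0$ there are an extension $Y'$ and $f\in\mathcal A(Y')$ such that $f(n)=S(n)$ whenever $|S(n)|\le M$.*

*Proof.* Let $E$ be the set of real $s$ for which $e(s\varphi)=e(\theta_s)(u_s\circ T)/u_s$ with some $\theta_s\in\mathbb R$ and $u_s\in C(Y,S^1)$.

Suppose that $E$ is uncountable. By separability there are $s\ne s'$ whose triples $(s,\theta_s,u_s)$ are as close as we wish. Then $u_s/u_{s'}=e(v)$ with $v$ real, continuous and small. The function
$$(s-s')\varphi-(\theta_s-\theta_{s'})-(v\circ T-v)$$
is integer-valued and small, hence zero. So $(s-s')S(n)=v(T^ny)+cn+c'$. The hypothesis on $S$ forces $c=0$, and thus $S\in\mathcal A(Y)$.

If $E$ is countable, choose $0<s<1/(4M)$ with no nonzero integer multiple in $E$. By Lemma 2.1, the skew product with cocycle $s\varphi$ and base point $(y,sS(0))$ is an extension. Its last coordinate at time $n$ is $sS(n)\bmod1$. Compose this coordinate with a continuous function on $\mathbb T$ equal to $t/s$ on $[-1/4,1/4]$. ∎

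Call $B\subset\mathbb Z$ *free* if the following holds. For every $\alpha$-system $Y$, every finite $F\subset\mathbb Z$ and every bounded $\tau:B+F\to\mathbb R$, there is an extension $Y'$ such that $\tau$ is the restriction of an element of $\mathcal A(Y')$.

Finite sets are free. If $B$ is free, so is every subset of $B+F$. By shift invariance, binary expansion and inverse limits, it suffices to check freeness for $F=[0,r]$ and $\{0,1\}$-valued $\tau$.

Put $A^{(D)}=\{n\in A:A\cap(n,n+D]\ne\emptyset\}$.

**Lemma 4.2.** *If $A^{(D)}$ is free for every $D$, then $A$ is free.*

*Proof.* We may assume that $A$ is infinite. Let $N_D$ be the set of points of $A$ within distance $D$ of another point of $A$. It is free, because $N_D\subset A^{(D)}+[0,D]$. Also $\bigcup_DN_D=A$. Fix $F=[0,r]$.

**Claim.** *Let $w:A\to[-M,M]$ vanish on $N_D$. Every $\alpha$-system has an extension $Y'$ with some $f\in\mathcal A(Y')$ such that $|f(n+j)-w(n)|\le4Mr/D$ for all $n\in A$ and $j\in F$.*

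*Proof of Claim.* Put $D_k=4^kD$ and $w_0=w$. Suppose that $w_k:A\to[-2^kM,2^kM]$ vanishes on $N_{D_k}$. Two distinct points of $A$ at distance at most $D_k$ both lie in $N_{D_k}$. Hence $w_k$ is $c_k$-Lipschitz, with $c_k=2^{k+1}M/D_k$.

Since $N_{D_{k+1}}$ is free, Lemma 2.3 gives a further extension $Y_{k+1}$ and a $c_k$-Lipschitz sequence $\eta_k\in\mathcal A(Y_{k+1})$ such that $|\eta_k|\le2^kM$ and $\eta_k=w_k$ on $N_{D_{k+1}}$. Continue with $w_{k+1}=w_k-\eta_k$.

At each $n\in A$, the series $S=\sum_k\eta_k$ has finitely many nonzero terms and sum $w(n)$. Since $\sum_kc_k=4M/D$, it converges on all of $\mathbb Z$, and the series of increments converges uniformly. So the increments of $S$ belong to $\mathcal A(\varprojlim Y_k)$ and are bounded by $4M/D$. Lemma 4.1 now proves the Claim.

Let $\tau:A+F\to\{0,1\}$, and list $\{0,1\}^F$ as $b_1,\dots,b_M$. Choose $0<\varepsilon<1/4$ so that the closed $\varepsilon$-balls about the points $j\alpha$, $j\in F$, are disjoint. Choose $D$ with $4Mr/D<\varepsilon$.

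We apply the Claim to two functions which vanish on $N_D$. At $n\in A\setminus N_D$, the first equals the index $i$ for which $(\tau(n+j))_{j\in F}=b_i$, and the second equals the fractional part of $n\alpha$. This gives sequences $f_1,f_2$ on a common extension. After extending once more, we also have $f_0$ with $f_0=\tau$ on $N_D+F$.

Let $m=n+j$ with $n\in A$ and $j\in F$. There are two cases.

- If $n\in N_D$, then $|f_1(m)|<\varepsilon$ and $\tau(m)=f_0(m)$.
- Otherwise $f_1(m)$ is within $\varepsilon$ of an integer $i\ge1$, the point $m\alpha-f_2(m)$ is within $\varepsilon$ of $j\alpha$, and $\tau(m)=b_i(j)$.

By Tietze's theorem, $\tau(m)=\Phi(f_0(m),f_1(m),m\alpha-f_2(m))$ for some continuous $\Phi$ on $\mathbb R^2\times\mathbb T$. Since $\alpha$ is an eigenvalue, the right side belongs to the algebra of the extension. ∎

*Proof of Theorem B, (3)⇒(1).* Let $\alpha$ be as in (3). If $A+1\subset A$, then (1) is clear. Otherwise take $m\in(A+1)\setminus A$. If $A$ were free, some $\alpha$-system would carry a continuous function vanishing at $T^ny$ for all $n\in A$ but not at $T^my$. This contradicts (3), so $A$ is not free.

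By Lemma 4.2, there are $D_0,D_1,\dots$ such that the sets $A_0=A$, $A_{i+1}=A_i^{(D_i)}$ are not free. In particular they are nonempty. Let $\Omega\subset\{0,1\}^{\mathbb Z}$ be the orbit closure of $1_A$ under the shift, and put
$$K_i=\overline{\{T^n1_A:n\in A_i\}}.$$
These compact sets decrease, and each $\omega\in K_{i+1}$ satisfies $T^d\omega\in K_i$ for some $1\le d\le D_i$.

Put $\Omega_0=\Omega$, let $\Omega_{\xi+1}$ be the nonwandering set of $(\Omega_\xi,T)$, and take intersections at limit ordinals. This family stabilizes at a set $\Omega_\infty$.

Suppose that $K_0\cap\Omega_\infty=\emptyset$. By compactness, for each $i$ there is a largest $\xi_i$ with $K_i\cap\Omega_{\xi_i}\ne\emptyset$. The ordinals $\xi_i$ do not increase, so they equal some $\xi$ for all $i\ge i_0$. The compact set $K=K_{i_0}\cap\Omega_\xi$ is covered by finitely many wandering open subsets of $\Omega_\xi$, say $r$ of them. So every orbit visits $K$ at most $r$ times. But the orbit of a point of $K_{i_0+r}\cap\Omega_\xi$ visits $K$ at least $r+1$ times, a contradiction.

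Hence $V_0=\{\omega\in\Omega_\infty:\omega(0)=1\}$ is nonempty. As $\Omega_\infty$ has no wandering open set, we can choose $d_1,d_2,\dots\ge1$ successively so that
$$V_i=V_{i-1}\cap T^{-d_i}V_{i-1}\ne\emptyset.$$
A point of $V_s$ equals $1$ on $Q_{0,s}$. Therefore $A$ contains a translate of $Q_{0,s}$. ∎

### 4.3. Proof of Theorem C

(1)⇒(2). Choose $I_t$ with $|I_t|=t^2$ and $A_{I_t}$ infinite. For $\ell\ne0$,
$$\sum_t\int_{\mathbb T}\big|\mathbb E_{h\in I_t}e(\ell h\alpha)\big|^2\,d\alpha=\sum_tt^{-2}<\infty.$$
So $I_t\alpha\to\mathbb T$ for almost every $\alpha$. By Weyl's metric theorem, for almost every $\alpha$ all the sets $A_{I_t}\alpha$ are dense as well. Now apply Lemma 2.2 and Proposition 3.3.

(2)⇒(3). If $\deg\varphi=1$, then by Lemma 2.2 the maximal equicontinuous factor of $T_{\alpha,\varphi}$ is a circle. So it is not conjugate to a rotation of $\mathbb T^2$.

(3)⇒(1). Suppose that $A_I$ is finite whenever $|I|=m$, and let $\alpha$ be any irrational number. Split $A$ into *$k$-clusters* by cutting at all gaps longer than $2^k$. Only finitely many $m$-element subsets of $A$ have diameter at most $m2^k$. So all $k$-clusters are finite, and all but finitely many have fewer than $m$ elements.

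Choose finite sets $E_0\subset E_1\subset\cdots$ with union $A$, such that $E_k$ is a union of $k$-clusters and contains all those with at least $m$ elements.

We define $\eta_k\in C(\mathbb T,\mathbb R)$ inductively. The set $E_{k+1}\setminus E_k$ is a union of $k$-clusters $C$, each with fewer than $m$ elements. For each of them choose $c_C\in[0,1]$ such that
$$\Big\|\binom n2\alpha+\sum_{i<k}\eta_i(n\alpha)+c_C\Big\|\ge\frac1{4m}\qquad(n\in C).$$
This is possible because the excluded values have measure at most $1/2$.

The function equal to $0$ on $E_k$ and to $c_C$ on each $C$ is $2^{-k}$-Lipschitz on the finite set $E_{k+1}$. By Lemma 2.3 it has the form $n\mapsto\eta_k(n\alpha)$, with $|\eta_k(x+\alpha)-\eta_k(x)|\le2^{-k}$ for all $x$. Put
$$\varphi(x)=x+\sum_k\big(\eta_k(x+\alpha)-\eta_k(x)\big),\qquad y_n=\binom n2\alpha+\sum_k\eta_k(n\alpha).$$
Then $\varphi$ is continuous of degree one. The series defining $y_n$ is a finite sum for $n\in A$, so it converges for every $n$. We have $T_{\alpha,\varphi}^n(0,y_0)=(n\alpha,y_n)$, and $\|y_n\|\ge1/(4m)$ for all $n\in A\setminus E_0$. As $E_0$ is finite, this orbit is not dense along $A$. ∎

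## 5. Unconditional results for the primes

Call a finite set $I$ *abundant* if there are an admissible $H\supset I$ and $c,\beta>0$ such that, for infinitely many $N$,
$$\#\Big\{1\le n\le N:\ n\in\mathbb P_I,\ \prod_{h\in H}(n+h)\text{ has no prime factor}\le N^\beta\Big\}\ge\frac{cN}{(\log N)^{|H|}}. \tag{5.1}$$
By Theorem 2.4 and the pigeonhole principle, every admissible $H\subset\mathbb N$ with $k(m)$ elements has an abundant subset with $m$ elements.

### 5.1. Abundant tuples in rotations

**Proposition 5.1.** *There is a countable $\Sigma_0\subset\mathbb T$ with the following property. If a minimal rotation $(Z,a)$ has no nonzero eigenvalue in $\Sigma_0$, then there are abundant sets $I_t$ with $I_ta\to Z$.*

*Proof.* Call a list of vectors in $\mathbb T^d$ *independent* if their coordinates, together with $1$, are linearly independent over $\mathbb Q$. Fix $d$ and a rational $\delta>0$. Call an independent vector $\boldsymbol\alpha\in\mathbb T^d$ *bad* if $I\boldsymbol\alpha$ is not $\delta$-dense for any abundant $I$.

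Let $z_1,\dots,z_m$ be $\delta/2$-dense in $\mathbb T^d$. Put $k=k(m)$ and $W=\prod_{p\le k}p$. We claim that an independent list of bad vectors has fewer than $\binom km$ members.

Otherwise, index such vectors $\boldsymbol\alpha_J$ by the $m$-element sets $J\subset\{1,\dots,k\}$. By Kronecker's theorem there are distinct $h_1,\dots,h_k\in W\mathbb N$ such that $h_i\boldsymbol\alpha_J$ is within $\delta/2$ of $z_j$ whenever $i$ is the $j$-th element of $J$. The set $\{h_1,\dots,h_k\}$ is admissible. So $I=\{h_i:i\in J\}$ is abundant for some $J$. But $I\boldsymbol\alpha_J$ is $\delta$-dense, a contradiction.

Take a longest independent list of bad vectors. Let $\Sigma_{d,\delta}$ be the image in $\mathbb T$ of the $\mathbb Q$-span of $1$ and their coordinates. Then every bad vector has a nonzero integer combination of its coordinates in $\Sigma_{d,\delta}$. Put $\Sigma_0=\bigcup_{d,\delta}\Sigma_{d,\delta}$.

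Let $(Z,a)$ be as in the statement. Since $\mathbb Q/\mathbb Z\subset\Sigma_0$, its eigenvalue group is torsion-free. So $Z$ is an inverse limit of tori, in each of which $a$ maps to an independent vector. None of these vectors is bad, for any $\delta$. The conclusion follows. ∎

### 5.2. Translates of abundant tuples in the base

We say that $u:\mathbb Z\to[-1,1]$ has *exponent $\kappa$* if there is $C$ with the following property. For every $L\ge2$ there is a set of at most $CL^\kappa$ vectors in $[-1,1]^L$ such that every block $(u(n+j))_{0\le j<L}$ is within $C/L$ of one of them in the supremum norm.

A product of two sequences of exponent $\kappa$ has exponent $2\kappa$. If $Y$ has polynomial complexity and $f:Y\to[-1,1]$ is Lipschitz, then $n\mapsto f(T^ny)$ has some finite exponent.

**Lemma 5.2.** *Let $H$ be admissible, $\kappa\ge1$ and $\beta>0$. There are $c'>0$ and functions $\nu_N:\mathbb Z\to[0,\infty)$, defined for large $N$, such that:*

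1. *$\nu_N(n)\ge c'(\log N)^{|H|}$ if $\prod_{h\in H}(n+h)$ has no prime factor $\le N^\beta$;*
2. *$\mathbb E_{n\le N}\,\nu_N(n)\to1$;*
3. *$\mathbb E_{n\le N}\,\nu_N(n)u(n)\to0$ for every $u$ of exponent $\kappa$ which has mean zero along every arithmetic progression.*

The proof is given in the appendix. Sieve majorants were used for prime orbits of horocycle flows by Sarnak and Ubis [21].

**Proposition 5.3.** *For every abundant $I$ there is a countable $\Sigma_I\subset\mathbb T$ with the following property. If $Y$ is minimal, distal, uniquely ergodic and of polynomial complexity, and $\operatorname{Eig}_m(Y)\cap\Sigma_I=\{0\}$, then $Y$ is $\mathbb P_I$-minimal.*

*Proof.* Let $H,c,\beta$ be as in (5.1). Fix $\kappa\in\mathbb N$ and a rational $\delta>0$. A *witness* is a triple $(Y,y,f)$ such that:

- $Y$ is minimal, distal and uniquely ergodic, with no nonzero rational measurable eigenvalue;
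- $f:Y\to[-1,1]$ is continuous with mean zero;
- $u(n)=f(T^ny)$ has exponent $\kappa$, and $u\ge\delta$ on $\mathbb P_I$.

Call two witnesses *independent* if
$$(\operatorname{Eig}_m(Y)+\mathbb Q/\mathbb Z)\cap\operatorname{Eig}_m(Y')=\{0\}.$$
This relation is symmetric, since both groups are torsion-free.

For independent witnesses, $Y\times Y'$ is uniquely ergodic by Berg's theorem. Its eigenvalue group $\operatorname{Eig}_m(Y)+\operatorname{Eig}_m(Y')$ contains no nonzero rational, so all its powers are uniquely ergodic too. Hence $uu'$ has mean zero along every arithmetic progression.

Suppose that $u_1,\dots,u_r$ come from pairwise independent witnesses. Take $\nu_N$ from Lemma 5.2 with exponent $2\kappa$. Parts (2) and (3) give
$$\mathbb E_{n\le N}\,\nu_N(n)\Big(\sum_{i=1}^ru_i(n)\Big)^2\le r+o(1).$$
By (5.1) and part (1), the left side is at least $cc'\delta^2r^2$ for infinitely many $N$. Therefore $r\le1/(cc'\delta^2)$.

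For each pair $(\kappa,\delta)$, choose a longest list of pairwise independent witnesses. Let $\Sigma_I$ be the union of $\mathbb Q/\mathbb Z$ and the groups $\operatorname{Eig}_m(Y)+\mathbb Q/\mathbb Z$, over all members of all these lists. This set is countable. By maximality, every witness has a nonzero measurable eigenvalue in $\Sigma_I$.

Now let $Y$ be as in the statement, with invariant measure $\mu$. Suppose that $\{T^ny:n\in\mathbb P_I\}$ misses a nonempty open set. Choose a nonzero Lipschitz $g:Y\to[0,1]$ supported in that set. By minimality, $\int g\,d\mu>0$. So $(Y,y,\int g\,d\mu-g)$ is a witness for some $(\kappa,\delta)$, which contradicts the assumption on $\operatorname{Eig}_m(Y)$. ∎

### 5.3. Proof of Theorem A

*Proof of Theorem A.* There are countably many abundant sets. Let $\Sigma$ be the image in $\mathbb T$ of the $\mathbb Q$-span of the preimage in $\mathbb R$ of $\Sigma_0\cup\bigcup_I\Sigma_I$.

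Let $X\to Y$ be as in the theorem. Then $X$ is distal, hence strictly AI. By Proposition 5.1 there are abundant $I_t$ with $I_ta\to Z$, where $Z$ is the maximal equicontinuous factor of $X$. By Proposition 5.3, $Y$ is $\mathbb P_{I_t}$-minimal for every $t$. By Proposition 3.3, $X$ is $\mathbb P$-minimal. ∎

**Remark 5.4.** For any $A$, the property of being $A$-minimal passes to inverse limits and to almost one-to-one extensions. So in Theorem A the base may be an almost one-to-one extension of an inverse limit of systems $Y$ as stated. One may also pass to an almost one-to-one extension of $X$. This gives point-distal examples that are not distal.

*Proof of Corollary 1.1.* Since $\alpha\notin\Sigma$, it is irrational and $\mathbb Z\alpha\cap\Sigma=\{0\}$.

(1) By Lemma 2.2, either the system is conjugate to a minimal rotation of $\mathbb T^2$, or its eigenvalue group is $\mathbb Z\alpha$. In the first case use Vinogradov's theorem. In the second, use Theorem A with $Y$ the rotation by $\alpha$.

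(2) Let $Y$ be the system on the first $d-1$ coordinates. It is distal. The Lipschitz constants of its iterates grow polynomially, so it has polynomial complexity. By Furstenberg's theorem [6, Theorem 2.1], every transformation of this form with Lipschitz cocycles of nonzero degree is minimal and uniquely ergodic.

Consider a measurable eigenfunction on the first $j+1\le d-1$ coordinates, with eigenvalue $\theta$. Its Fourier component of order $\ell\ne0$ in $x_{j+1}$ is invariant under the transformation in which $\varphi_j$ is replaced by $\varphi_j-\theta/\ell$. That transformation is also ergodic, so the component vanishes. By induction, $\operatorname{Eig}_m(Y)=\mathbb Z\alpha$.

For continuous $u:Y\to S^1$, the function $(u\circ T)/u$ has degree zero in $x_{d-1}$. So no nonzero multiple of $\varphi_{d-1}$ is cohomologous to a constant. By Lemma 2.1 the whole system is minimal with eigenvalue group $\mathbb Z\alpha$, and Theorem A applies. ∎

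## Appendix A. Sieve weights and polynomial complexity

We prove Lemma 5.2. The weight is Selberg's, expanded by moduli as in the enveloping sieve of Ramaré [20] and Green and Tao [8]. The moment estimate is modelled on Bourgain's bound for sums of Ramanujan sums [4].

**The weight.** Put $k=|H|$ and $F(n)=\prod_{h\in H}(n+h)$. Let $r_p$ be the number of roots of $F$ modulo $p$, so that $1\le r_p\le\min(k,p-1)$. Define
$$g(p)=\frac{r_p}{p-r_p},\qquad \chi_p(n)=\begin{cases}g(p),&p\nmid F(n),\\-1,&p\mid F(n).\end{cases}$$
Extend $g(q)$ and $\chi_q$ multiplicatively to squarefree $q$. All moduli below are squarefree. Averaging over a period, we have
$$\mathbb E\chi_p=0,\qquad\mathbb E|\chi_p|\le\frac{2k}p,\qquad|\chi_p|\le k,\qquad\chi_p^2=g(p)+(g(p)-1)\chi_p. \tag{A.1}$$

Fix an even integer $b\ge4(\kappa+1)$, and put
$$R=N^{\min(\beta,\,1/(4b))},\qquad G=\sum_{q\le R}g(q),\qquad\nu_N=\frac1G\Big(\sum_{q\le R}\chi_q\Big)^2.$$
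Since $r_p=k$ for all large $p$, we have the standard estimate $G\gg(\log R)^k$; see [10]. If $F(n)$ has no prime factor $\le R$, then $\nu_N(n)=G$. This proves (1).

Expand the square, using the last identity in (A.1) at the common primes of each pair $q_1,q_2$. This gives
$$\nu_N=\sum_{q\le R^2}c_q\chi_q,\qquad c_q=\frac1G\sum_{q=s_1s_2s_3}\ \prod_{p\mid s_3}(g(p)-1)\sum_{\substack{(t,q)=1\\ ts_3\max(s_1,s_2)\le R}}g(t).$$
The innermost sum is at most $G$. Hence $c_1=1$ and $|c_q|\le\prod_{p\mid q}(k+3)\ll_\varepsilon q^\varepsilon$, uniformly in $N$.

**Large moduli.** Let $Q<R^2$ be a power of two, so that $Q^{2b}\le N$. Put $\nu^Q=\sum_{Q<q\le2Q}c_q\chi_q$. We claim that every $u$ of exponent $\kappa$ satisfies
$$\big|\mathbb E_{n\le N}\,\nu^Q(n)u(n)\big|\ll Q^{-1/4}, \tag{A.2}$$
uniformly in $N$ and $Q$.

Put $L=2Q$. For $v\in[-1,1]^L$, let
$$w_{q,v}(n)=c_q\,\mathbb E_{0\le j<L}\,\chi_q(n+j)v_j,\qquad W_v=\sum_{Q<q\le2Q}w_{q,v}.$$
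Since $L\ge q$, (A.1) gives $|w_{q,v}(n)|\ll Q^{-1+\varepsilon}$ for every $n$.

A product $w_{q_1,v}\cdots w_{q_b,v}$ has period at most $(2Q)^b$. If some prime divides exactly one $q_i$, then its mean over a period is zero, by the Chinese remainder theorem. Otherwise $q_1\cdots q_b$ is a powerful number not exceeding $(2Q)^b$. There are $O(Q^{b/2})$ such numbers, each with $O(Q^\varepsilon)$ factorizations. Including the errors from incomplete periods, and taking $\varepsilon$ small, we obtain
$$\mathbb E_{n\le N}W_v(n)^b\ll Q^{-b+b\varepsilon}\Big(Q^{b/2+\varepsilon}+\frac{Q^{2b}}N\Big)\ll Q^{1-b/2}.$$

Let $V$ be a set of $O(L^\kappa)$ vectors approximating all blocks of $u$ to within $O(1/L)$. By Hölder's inequality,
$$\mathbb E_{n\le N}\max_{v\in V}|W_v(n)|\ll Q^{(\kappa+1)/b-1/2}\le Q^{-1/4}.$$

Now replace $n$ by $n+j$ in (A.2) and average over $0\le j<L$. The error is $O(L\|\nu^Q\|_\infty/N)=O(Q^{-1})$. Next replace the block $(u(n+j))_j$ by its approximation in $V$. Since $\mathbb E_j|\nu^Q(n+j)|\ll Q^\varepsilon$, this costs $O(Q^{-1+\varepsilon})$. What remains is bounded by the last display, which proves (A.2).

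**Conclusion.** Let $Q_0$ be a power of two. Summing (A.2) over $Q\ge Q_0$ gives
$$\mathbb E_{n\le N}\,\nu_N(n)u(n)=\sum_{q\le Q_0}c_q\,\mathbb E_{n\le N}\,\chi_q(n)u(n)+O(Q_0^{-1/4}).$$
As $N\to\infty$, the finite sum tends to $1$ if $u=1$, and to $0$ if $u$ has mean zero along every arithmetic progression. Letting $Q_0\to\infty$ proves (2) and (3). ∎
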